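\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathrsfs,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Dd}{\mathscr D}
\newcommand{\K}{\mathbb K}
\newcommand{\Hh}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Rea}{Re}
\allowdisplaybreaks[1]
\title{Hardy constants on product lattices to all orders}
\author{Claude}
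\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The sharp constant $C_{N,k}$ in the inverse-square Hardy inequality on $\mathbb N^k\times\mathbb Z^{N-k}$ is known to be asymptotic to $N^2\Psi(k/N)$, with relative error $O(N^{-1/3})$. We prove a complete expansion $C_{N,k}\sim\sum_jN^{2-j}\Psi_j(k/N)$, with coefficients analytic on $[0,1]$. The remainder after $m$ terms is at most $A^mm!\,kN^{1-m}$ for all $m\ge1$ and $1\le k\le N$, so a suitable truncation has exponentially small error. The factor $m!$ is optimal. It follows that the relative error in the leading law has exact order $1/N$, and that $C_{N,k}=2Nk-k(k+1)+O(k^3/N)$, which answers an open question for fixed $k$. We give an integral formula for $\Psi_1$ and a complete expansion for the punctured lattice. The proof treats the Hardy equation as a mean-field problem for two species of bosons. It rests on the fact, also proved here, that the Mathieu minimum defining $\Psi$ is unique and nondegenerate for every proportion.
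\end{abstract}
\maketitle

\section{Introduction}

The best constant in a Hardy inequality is the coupling at which an inverse-square potential begins to bind. On Euclidean orthants it is a quadratic polynomial in the dimension and the number of boundary faces. On a lattice of high dimension no closed formula is known, and one looks for an asymptotic description instead.

Write $\N=\{1,2,\ldots\}$. Let $\Omega_{N,k}=\N^k\times\Z^{N-k}$ for $1\le k\le N$, and $\Omega_{N,0}=\Z^N\setminus\{0\}$. Functions are extended by zero, and
\[
 C_{N,k}=\inf_{0\ne u\in C_c(\Omega_{N,k})}\frac{\E[u]}{\D[u]},\qquad
 \E[u]=\sum_{i=1}^N\sum_{x\in\Z^N}|u(x+e_i)-u(x)|^2,\quad
 \D[u]=\sum_{x\in\Omega_{N,k}}\frac{|u(x)|^2}{|x|^2}.
\]
Lizama \cite{L} found a curve $\Psi$ such that, for $1\le k\le N$,
\begin{equation}\label{eq:old}
 0\le1-\frac{C_{N,k}}{N^2\Psi(k/N)}\le20N^{-1/3},\qquad
 0\le N^2\Psi(k/N)-C_{N,k}\le4\pi\sqrt{10}\,N.
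\end{equation}
These bounds do not determine the size of the difference $N^2\Psi(k/N)-C_{N,k}$. For fixed $k$, the constant-order correction to $C_{N,k}\sim2Nk$ is left open in \cite[Section~6]{L}.

We determine the expansion to every order, by one estimate that holds throughout $1\le k\le N$. We also show that the growth of its remainder with the order cannot be reduced.

\subsection{The uniform expansion}
Let $L_0$ be the Laplacian on $\ell^2(\Z)$ and $L_1$ the Dirichlet Laplacian on $\ell^2(\N)$. Both have diagonal $2$ and off-diagonal $-1$. Let $X$ be multiplication by the coordinate. For $\sigma\in\{0,1\}$, $\tau\ge0$ and $0\le\alpha\le1$, put
\[
 p_\sigma(\tau)=\min\spec(X^2+\tau L_\sigma),\qquad
 \rho_0=1-\alpha,\quad\rho_1=\alpha,\qquad p_\alpha=\rho_0p_0+\rho_1p_1.
\]
The curve in \eqref{eq:old} is
\[
 \Psi(\alpha)=\inf_{\tau>0}G_\alpha(\tau),\qquad G_\alpha(\tau)=\frac{p_\alpha(\tau)^2}{4\tau}.
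\]
The parameters used in \cite{L} are $\lambda=1/\tau$ and $q=4\tau$. In terms of Mathieu characteristic values, $p_0=2\tau+a_0(q)/4$ and $p_1=2\tau+b_2(q)/4$.

\begin{theorem}[Uniform expansion]\label{thm:main}
There are a constant $A$ and functions $\Psi_0=\Psi,\Psi_1,\Psi_2,\ldots$, holomorphic on a common neighborhood of $[0,1]$, with $\Psi_j(0)=0$ and $|\Psi_j|\le A^{j+1}j!$, such that
\begin{equation}\label{eq:main}
 \Bigl|C_{N,k}-\sum_{j=0}^{m-1}N^{2-j}\Psi_j(k/N)\Bigr|\le A^mm!\,kN^{1-m}
 \qquad(m\ge1,\ 1\le k\le N).
\end{equation}
For the punctured lattice there are numbers $\gamma_0=2,\gamma_1,\gamma_2,\ldots$ such that
\begin{equation}\label{eq:mainzero}
 \Bigl|C_{N,0}-\sum_{j=0}^{m-1}\gamma_jN^{1-j}\Bigr|\le A^mm!\,N^{1-m}
 \qquad(m,N\ge1).
\end{equation}
\end{theorem}

With $m=\lfloor N/A\rfloor$, both errors are $O(e^{-cN})$ for some $c>0$, uniformly in $k$. The first few orders give the optimal form of \eqref{eq:old} and settle the question for fixed $k$.

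\begin{corollary}\label{cor:rate}
There are $c,C>0$ such that, for all $1\le k\le N$,
\begin{equation}\label{eq:rate}
 ck\le N^2\Psi(k/N)-C_{N,k}\le Ck,\qquad
 \frac cN\le1-\frac{C_{N,k}}{N^2\Psi(k/N)}\le\frac CN.
\end{equation}
Uniformly in the same range,
\begin{equation}\label{eq:smallk}
 C_{N,k}=2Nk-k(k+1)-\frac{k(k^2+9k+6)}{6N}+O\Bigl(\frac{k^4}{N^2}\Bigr).
\end{equation}
\end{corollary}

\subsection{The first two coefficient curves}
Uniqueness of the minimum defining $\Psi$ is proved in \cite{L} for $\alpha$ near zero and near one. We need it on the whole interval.

\begin{theorem}[The first two curves]\label{thm:curve}
For $0<\alpha\le1$, the function $G_\alpha$ has a unique minimizer $\tau_\alpha$, and $G_\alpha''(\tau_\alpha)>0$. With $\tau_0=0$, the functions $\tau_\alpha$ and $\Psi(\alpha)$ are real analytic on $[0,1]$.

Let $(\phi_{\sigma,n})_{n\ge0}$ be an orthonormal eigenbasis of $X^2+\tau_\alpha L_\sigma$, with eigenvalues $p_\sigma(\tau_\alpha)+\omega_{\sigma,n}$ and $\omega_{\sigma,0}=0$. Put
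\[
 e_\alpha=p_\alpha'(\tau_\alpha),\qquad
 \Sigma_\alpha(y)=\sum_{\sigma=0}^1\rho_\sigma\sum_{n\ge1}
 \frac{\omega_{\sigma,n}\,|\ip{\phi_{\sigma,n}}{L_\sigma\phi_{\sigma,0}}|^2}{\omega_{\sigma,n}^2+y^2}.
\]
Then
\begin{equation}\label{eq:psione}
 \Psi_1(\alpha)=\frac{e_\alpha}{2\pi}\int_0^\infty
 \log\Bigl(1-\frac{4\tau_\alpha}{e_\alpha}\Sigma_\alpha(y)\Bigr)\,dy.
\end{equation}
In particular, $\Psi_1<0$ on $(0,1]$.
\end{theorem}

\subsection{Optimality of the remainder}
The slopes of all the curves at zero can be computed. Let $w_n(N)$ count the closed walks of length $n$ from the origin of $\Z^N$. It is a polynomial in $N$ of degree at most $n/2$. Hence
\[
 \mathcal G(h)=\sum_{n\ge0}w_n(N)(2N)^{-n}=1+\tfrac12h+\tfrac34h^2+\cdots,\qquad h=1/N,
\]
is a formal power series, the $1/N$ expansion of the Green function of simple random walk at its starting point.

\begin{theorem}[Factorial growth]\label{thm:sharp}
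One has
\begin{equation}\label{eq:green}
 \sum_{j\ge0}\Psi_j'(0)h^j=\frac2{\mathcal G(h)},\qquad
 \limsup_{j\to\infty}\Bigl(\frac{|\Psi_j'(0)|}{j!}\Bigr)^{1/j}>0.
\end{equation}
If \eqref{eq:main} holds with numbers $B_m$ in place of $A^mm!$, then $\limsup_m(B_m/m!)^{1/m}>0$. For almost every $\alpha\in[0,1]$, the series $\sum_j\Psi_j(\alpha)h^j$ has radius of convergence zero.
\end{theorem}

Thus \eqref{eq:main} is optimal apart from the value of $A$. Our proof uses compactness and gives no numerical value for $A$. It also leaves open whether the series is Borel summable.

\subsection{The method}
Let $L$ be the Laplacian on $\N^k\times\Z^{N-k}$ and let $S$ be multiplication by $|x|^2$. We study the Hardy equation $Lu=C_{N,k}S^{-1}u$ through the operator $LS$. It is not symmetric, but it is a product of two sums over the coordinates, so it contains only two-body interactions. The coordinates then act as two species of bosons with a mean-field coupling that stays regular as $k/N\to0$.

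A Hardy inequality with remainder shows that the ground state has a bounded expected number of excited coordinates. A nonunitary representation of these excitations makes $LS$ polynomial in $N^{-1/2}$, even when $k$ or $N-k$ is bounded. Truncating the perturbation at a number of excitations proportional to $N$ then gives the constant up to an exponentially small error.

\subsection{Relation to earlier work}
For the punctured lattice, $C_{N,0}\sim2N$ is due to Gupta \cite{Gupta} and to Huang and Ye \cite{HY}. Lizama proved $C_{N,0}=2N-4-20/(3N)+O(N^{-2})$ in \cite{Lthree} and carried the expansion through $N^{-5}$ in \cite{LBG}. For $k\ge1$ our starting point is \cite{L}, from which we take the logarithmic localization and the analysis of the half-line oscillator.

Formula \eqref{eq:psione} is a Bogoliubov ground energy. Such corrections were justified for mean-field bosons by Seiringer \cite{Seiringer} and by Lewin, Nam, Serfaty and Solovej \cite{LNSS}, whose excitation map we use. Bo{\ss}mann, Petrat and Seiringer \cite{BPS} obtained expansions to all orders. These results concern self-adjoint Hamiltonians and do not apply directly to $LS$. The square-root and polynomial representations in Section~\ref{sec:fock} are those of Holstein--Primakoff \cite{HP} and Dyson--Maleev \cite{Dyson,Maleev}. The exponential weights in Section~\ref{sec:proof} follow Combes and Thomas \cite{CT}. Factorial error bounds for a dimensional expansion were proved by Graham \cite{Graham} for self-avoiding walk. The divergence of $\mathcal G$ goes back to the work of Gerber and Fisher \cite{GF} on the spherical model; we include a short proof.

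Section~\ref{sec:min} studies the minimizing parameter and Section~\ref{sec:conc} the Hardy ground state. Sections~\ref{sec:fock}--\ref{sec:proof} prove the expansion. Section~\ref{sec:zero} treats the endpoint $\alpha=0$ and proves Corollary~\ref{cor:rate} and Theorem~\ref{thm:sharp}. The appendix verifies two polynomial inequalities.

\section{The minimizing parameter}\label{sec:min}

We show that the stationary function of $G_\alpha$, divided by $(1-\tau)^2$, is increasing on $(0,1)$. This property is preserved by convex combinations, so it suffices to check it on the line and on the half-line. Throughout the paper, $c$ and $C$ denote positive constants independent of $N$, $k$ and $\alpha$.

\subsection{Known facts}
We use the following results of \cite{L}, written in the parameter $\tau$.
\begin{enumerate}
\item[(F1)] The infimum defining $C_{N,k}$ is unchanged over $\ell^2(\Omega_{N,k})$. For $k\ge1$, one has $C_{N,k}\le N^2\Psi(k/N)\le2Nk$ (Lemma~2.1, Corollary~3.3 and Lemma~3.4).
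\item[(F2)] The function $G_1$ has a unique minimizer $\tau_1$, with $\tau_1<1$ and $G_1(\tau_1)<9/5$, while $G_1(\tau)\to9/4$ as $\tau\to\infty$. Moreover, $p_1''>-2/3$ on $(0,1]$ (Theorem~7.1, the proof of Lemma~3.4, and Lemma~7.8).
\item[(F3)] As $\alpha\downarrow0$, one has $\tau_\alpha=\frac12\alpha+\frac34\alpha^2+O(\alpha^3)$ and $\Psi(\alpha)=2\alpha-\alpha^2-\frac16\alpha^3+O(\alpha^4)$ (Proposition~6.2).
\end{enumerate}
The eigenvalue $p_\sigma$ is simple. It and its normalized nonnegative eigenvector $\phi_\sigma$ are analytic for $\tau\ge0$, the latter with values in $D(X^2)$ \cite[Chapter~VII]{Kato}. At $\tau=0$ we have $\phi_\sigma=\delta_\sigma$, and $\phi_\sigma>0$ for $\tau>0$. Also $p_\sigma'=\ip{\phi_\sigma}{L_\sigma\phi_\sigma}>0$. The function $p_\alpha$ is concave, with $p_\alpha(0)=\alpha$ and $p_\alpha'(0)=2$. Put
\begin{equation}\label{eq:H}
 H_\alpha=2\tau p_\alpha'-p_\alpha,\qquad\text{so that}\qquad G_\alpha'=\frac{p_\alpha H_\alpha}{4\tau^2}.
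\end{equation}

\subsection{Monotonicity of the stationary function}
\begin{lemma}\label{lem:virial}
For every $\tau>0$, one has $H_0(\tau)>0$.
\end{lemma}
\begin{proof}
The Fourier transform $\psi$ of $\phi_0$ is real, even and $2\pi$-periodic. It solves $\psi''=(\tau\ell-p_0)\psi$ with $\ell=2-2\cos\theta$. Thus $\psi'(0)=\psi'(\pi)=0$ and
$[\psi'^2-(\tau\ell-p_0)\psi^2]'=-\tau\ell'\psi^2$. Multiply by $\theta$, integrate over $(0,\pi)$, and use $\int(\tau\ell-p_0)\psi^2=-\int\psi'^2$. This gives
\[
 2\int_0^\pi\psi'^2=\tau\int_0^\pi\theta\ell'\psi^2-\pi(4\tau-p_0)\psi(\pi)^2<2\tau\int_0^\pi\ell\psi^2,
\]
because $p_0\le2\tau$ and $\theta\ell'<2\ell$ on $(0,\pi)$. Hence $p_0-\tau p_0'=\|X\phi_0\|^2<\tau p_0'$.
\end{proof}

\begin{lemma}\label{lem:mono}
For $0\le\alpha\le1$ and $0<\tau<1$, one has $(1-\tau)H_\alpha'+2H_\alpha>0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the half-line.}
By (F2), for $0<\tau\le1$,
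\begin{equation}\label{eq:Hone}
 H_1'=p_1'+2\tau p_1''>2(1-\tau),\qquad H_1>-(1-\tau)^2,
\end{equation}
where the second bound follows by integrating from $H_1(0)=-1$. This proves the case $\alpha=1$. It remains to treat $\alpha=0$.

\emph{Step 2: ratios on the line.}
Write $f=\phi_0$, $r_j=f_{j+1}/f_j$ and $r=r_0$. The vector $f$ is even. Its eigenvalue equation gives $p_0=2\tau(1-r)$ and
\begin{equation}\label{eq:rec}
 (j^2+2\tau r)f_j=\tau(f_{j-1}+f_{j+1}),\qquad
 \frac\tau{r_j}=(j+1)^2+2\tau r-\tau r_{j+1}\quad(j\ge0).
\end{equation}
If $f_{j+1}\ge f_j$ for some $j\ge1$, then $f_{j+2}\ge3f_{j+1}$, and iteration contradicts $f\in\ell^2$. So $r_j<1$ for $j\ge1$. Therefore
\[
 \frac\tau{r_{j+1}}-\frac\tau{r_j}=2j+3+\tau(r_{j+1}-r_{j+2})>0\qquad(j\ge0).
\]
The ratios decrease, and \eqref{eq:rec} gives $r_j\le(j+1)^{-2}$.

Put $d=\tau/r$ and $\theta=r_1/r$. The last display with $j=0$ gives $d\ge3\theta/(1-\theta)$, and \eqref{eq:rec} gives $d(d-1)=(2-\theta)\tau^2\le2-\theta$. If $\theta\ge5/13$, then $d\ge15/8$ and $105/64\le21/13$, which is false. So $\theta<5/13$. Since $r_jr_{j+1}\le1/36$ for $j\ge1$,
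\begin{equation}\label{eq:tail}
 t:=rr_1\le t':=\sum_{j\ge1}\frac{f_jf_{j+1}}{f_0f_1}\le\frac{36}{35}\cdot\frac5{13}r^2\le0.4r^2.
\end{equation}
The recurrence at the vertex $1$ reads $r/\tau=1+t-2r^2$. Thus $r\le1-1.6r^2$, and so $r<0.55$.

\emph{Step 3: a bound for the curvature.}
Let $g=\sum_{j\in\Z}f_jf_{j+1}$ and $\xi=-\tau p_0''$. Then $p_0'=2-2g$, and $\mu:=\|Xf\|^2=2\tau(g-r)$. Since $g=2rf_0^2(1+t')$ and $f_0^2\le(1+2r^2)^{-1}$,
\begin{equation}\label{eq:g}
 1\le\frac gr\le\frac{2+0.8r^2}{1+2r^2}.
\end{equation}
We have $\tau(L_0-p_0')f=-(X^2-\mu)f$. Second-order perturbation theory and the ground-state representation therefore give
\[
 \frac{\tau\xi}2=\sup_F\Bigl\{2\sum_{j\in\Z}(j^2-\mu)f_j^2F_j-\tau\sum_{j\in\Z}f_jf_{j+1}(F_{j+1}-F_j)^2\Bigr\},
\]
the supremum being over real finitely supported $F$. Put $J_j=\sum_{i>j}(i^2-\mu)f_i^2$, so that $J_{-j-1}=-J_j$. The first sum equals $\sum_jJ_j(F_{j+1}-F_j)$. Maximizing on each edge separately yields
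\[
 \xi\le\frac4{\tau^2}\sum_{j\ge0}\frac{J_j^2}{f_jf_{j+1}}.
\]
Here $J_0=\mu f_0^2/2=\tau(g-r)f_0^2$. For $j\ge1$ we have $J_j\ge0$, because $i^2-\mu$ increases with $|i|$ and has mean zero. By \eqref{eq:rec} and $r_i\le r\le g$,
\[
 J_j=\tau f_jf_{j+1}+2\tau\sum_{i>j}f_i^2(r_i-g)\le\tau f_jf_{j+1}.
\]
Hence $\xi\le4rf_0^2[(g/r-1)^2+t']$. Inserting \eqref{eq:tail} and \eqref{eq:g}, we obtain
\begin{equation}\label{eq:gxi}
 g+\xi\le\frac{r(6+0.8r^2+23.36r^4+9.6r^6)}{(1+2r^2)^3}\le6r.
\end{equation}

\emph{Step 4: conclusion.}
We have $H_0=2\tau(1+r-2g)$ and $H_0'=2(1-g-\xi)$. After multiplication by $r/(2\tau)$, the claim becomes
\[
 (1+t-2r^2-r)(g+\xi-1)<2r(1+r-2g).
\]
The first factor equals $r(1-\tau)/\tau>0$, and the right side is positive by Lemma~\ref{lem:virial}. For $r\le1/6$ the claim follows from \eqref{eq:gxi}. For $1/6\le r\le0.55$, Lemma~\ref{lem:poly} together with \eqref{eq:g} and \eqref{eq:gxi} gives
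\[
 g+\xi-1<\tfrac15,\qquad1-r-1.6r^2<10r(1+r-2g).
\]
Since $t\le0.4r^2$, these imply the claim.
\end{proof}

\subsection{Uniqueness and stability}
\begin{proposition}\label{prop:min}
For $0\le\alpha\le1$, the function $H_\alpha$ has exactly one zero $\tau_\alpha$ in $[0,1]$. It is analytic in $\alpha$, and $\tau_\alpha\le C\alpha$. With $e_\alpha=p_\alpha'(\tau_\alpha)$,
\begin{equation}\label{eq:balance}
 p_\alpha(\tau_\alpha)=2\tau_\alpha e_\alpha,\qquad\Psi(\alpha)=\tau_\alpha e_\alpha^2,\qquad
 H_\alpha'(\tau_\alpha)=e_\alpha-4\tau_\alpha\Sigma_\alpha(0)>0.
\end{equation}
Moreover,
\begin{equation}\label{eq:stab}
 G_\alpha(\tau)-\Psi(\alpha)\ge c\min\Bigl\{\frac{(p_\alpha(\tau)-p_\alpha(\tau_\alpha))^2}{p_\alpha(\tau)},1\Bigr\}\qquad(\tau>0).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:mono}, $H_\alpha/(1-\tau)^2$ has positive derivative on $(0,1)$. We have $H_\alpha(0)=-\alpha$ and $H_\alpha(\tau_1)\ge0$. Also $H_\alpha(1)>0$, by Lemma~\ref{lem:virial} and \eqref{eq:Hone}. So there is exactly one zero in $[0,1]$, and it lies in $[0,\tau_1]$. It is simple, also for $\alpha=0$, where $H_0'(0)=2$. The implicit function theorem gives analyticity, and hence $\tau_\alpha\le C\alpha$.

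By \eqref{eq:H}, $G_\alpha$ decreases on $(0,\tau_\alpha)$ and increases on $(\tau_\alpha,1]$. For $\tau\ge1$, use $\sqrt{G_\alpha}=\rho_0\sqrt{G_0}+\rho_1\sqrt{G_1}$. Since $G_0$ is strictly increasing, (F2) gives $G_\alpha(\tau)\ge G_\alpha(\tau_1)+c$. Thus $\tau_\alpha$ is the global minimizer for $\alpha>0$, and $\Psi(0)=G_0(0+)=0$. This proves \eqref{eq:stab} for $\tau\ge1$. It also proves \eqref{eq:balance}, since $p_\alpha''(\tau_\alpha)=-2\Sigma_\alpha(0)$.

For $\tau\le1$, compactness gives $|H_\alpha(\tau)|\ge c|\tau-\tau_\alpha|$. Also $p_\alpha(\tau)\ge\max\{\alpha,\tau p_0(1)\}\ge c(\tau+\tau_\alpha)$. Hence $|G_\alpha'(\tau)|\ge c|\tau-\tau_\alpha|/\tau$, and integration yields
\[
 G_\alpha(\tau)-\Psi(\alpha)\ge c\frac{(\tau-\tau_\alpha)^2}{\tau+\tau_\alpha}\ge c\frac{(\tau-\tau_\alpha)^2}{p_\alpha(\tau)}.
\]
Since $0<p_\alpha'\le2$, this proves \eqref{eq:stab}.
\end{proof}

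This establishes the first paragraph of Theorem~\ref{thm:curve}.

\section{Concentration of the Hardy ground state}\label{sec:conc}

We now convert \eqref{eq:stab} into a bound on the Hardy minimizer. Let $0\le k\le N$, $\alpha=k/N$ and $\bar k=\max\{k,1\}$. For $k=0$, the operators $L$ and $S$ act on the full lattice, and admissible functions vanish at the origin. Put
\[
 S_*=N\tau_\alpha e_\alpha,\qquad K=S+\tau_\alpha L-2S_*,\qquad
 V=\min\{(S-S_*)^2/S,\,N\}.
\]
Then $S_*\le Ck$ and $S_*^2=\tau_\alpha N^2\Psi(\alpha)$. Separation of variables gives
\begin{equation}\label{eq:sep}
 S+\tau L\ge Np_\alpha(\tau)\qquad(\tau\ge0),
\end{equation}
so $K\ge0$. We also use \cite[Lemma~4.2]{L}: for $x\in\Omega_{N,k}$,
\begin{equation}\label{eq:geom}
 \sum_{y\in\Omega_{N,k},\,y\sim x}(\log|x|-\log|y|)^2\le\frac{32+8N/\bar k}{|x|^2}.
\end{equation}
Its proof needs only $|x|^2\ge\bar k$ on the domain, so it covers $k=0$.

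\begin{proposition}[Hardy inequality with remainder]\label{prop:rem}
For $u\in C_c(\Omega_{N,k})$,
\[
 \E[u]\ge\sum_{x\in\Omega_{N,k}}\bigl[N^2\Psi(\alpha)-CN+cNV(x)\bigr]\frac{|u(x)|^2}{|x|^2}.
\]
\end{proposition}
\begin{proof}
Let $\delta=1/(4\sqrt{\bar k})$. Put $\chi_t(x)=\delta^{-1/2}\cos(\pi(\log|x|-t)/(2\delta))$ if $|\log|x|-t|\le\delta$, and $\chi_t(x)=0$ otherwise. Then $\int\chi_t^2\,dt=1$. Step~1 of the proof of \cite[Proposition~4.1]{L}, with \eqref{eq:geom}, gives
\begin{equation}\label{eq:ims}
 \int\E[\chi_tu]\,dt\le\E[u]+\frac{\pi^2(32+8N/\bar k)}{8\delta^2}\D[u]\le\E[u]+CN\D[u].
\end{equation}
Suppose $v=\chi_tu\ne0$, and put $s=e^{2t}$. On the support of $v$,
\[
 (S/s-1)^2\le(e^{2\delta}-1)^2\le\frac1{2\bar k}.
\]
Also $2s\ge2e^{-1/2}\bar k>k$. Since $p_\alpha$ increases from $\alpha$ to infinity, there is $\tau>0$ with $Np_\alpha(\tau)=2s$. By \eqref{eq:sep},
\[
 \E[v]\ge\sum\frac{2s-S}\tau|v|^2=N^2G_\alpha(\tau)\sum\bigl[1-(S/s-1)^2\bigr]\frac{|v|^2}S
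 \ge\Bigl(1-\frac1{2\bar k}\Bigr)N^2G_\alpha(\tau)\D[v].
\]
By \eqref{eq:stab} and $N^2\Psi(\alpha)\le2Nk$, the last coefficient is at least
\[
 N^2\Psi(\alpha)-N+cN\min\{(s-S_*)^2/s,\,N\}.
\]
On the support of $v$ we have $(S-S_*)^2/S\le C[(s-S_*)^2/s+s/\bar k]$. Since $s\le2S_*+4(s-S_*)^2/s$ and $S_*\le C\bar k$, it follows that $V\le C+C\min\{(s-S_*)^2/s,N\}$ there. Integration in $t$ and \eqref{eq:ims} finish the proof.
\end{proof}

Call a function \emph{symmetric} if it is invariant under permutations of the first $k$ coordinates and signed permutations of the others.

\begin{proposition}\label{prop:ground}
For all large $N$ and all $0\le k\le N$, there is a symmetric $u\ge0$ in $\ell^2(\Omega_{N,k})$ with
\[
 \|u\|=1,\qquad Lu=C_{N,k}S^{-1}u\ \text{ on }\Omega_{N,k},\qquad\|K^{1/2}u\|\le C.
\]
\end{proposition}
\begin{proof}
Let $\mu_R$ be the minimum of $\E/\D$ over functions supported in $|x|\le R$. Then $\mu_R\downarrow C_{N,k}$. By (F1), or by a point mass if $k=0$, we have $\mu_R\le N^2\Psi(\alpha)+3N$ for large $R$. Take a nonnegative minimizer, symmetrize it and normalize it. The result $u=u_R$ solves $Lu=\mu_RS^{-1}u$ on its support.

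Put $W=1+S/N$ and $F=(SW)^{1/2}$. Neighboring radii differ by a factor of at most two, and $\log F$ is a $2$-Lipschitz function of $\log|x|$. The equation and \eqref{eq:geom} thus give
\[
 \E[Fu]-\mu_R\D[Fu]=\sum_{\{x,y\},\,x\sim y}u(x)u(y)(F(x)-F(y))^2\le CN\D[Fu].
\]
Applying Proposition~\ref{prop:rem} to $Fu$, we get $\sum VWu^2\le C\sum Wu^2$. Since $V=N$ when $S\ge\max\{2S_*,4N\}$, we have $W\le C+VW/N$. Therefore $\sum VWu^2\le C$ for large $N$.

Next, $(S-S_*)^2/S\le CVW$. This is clear where $V<N$, and elsewhere it follows from $(S-S_*)^2/S\le S+S_*^2/\bar k\le CNW$. Using $N\tau_\alpha\le Ck$, we conclude that
\[
 \ip u{Ku}=\sum\Bigl(S+\frac{\tau_\alpha\mu_R}S-2S_*\Bigr)u^2
 \le\sum\frac{(S-S_*)^2+3N\tau_\alpha}Su^2\le C.
\]
For fixed $N$ this bounds $\ip{u_R}{Su_R}$, so a subsequence converges in $\ell^2$ as $R\to\infty$. Its limit has the stated properties, the last by Fatou's lemma.
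\end{proof}

\section{The excitation representation}\label{sec:fock}

In this section we write $LS$ on a Fock space that does not depend on $N$ or $k$. Abbreviate $\tau=\tau_\alpha$ and $e=e_\alpha$, and put $Z=L-Ne$. Then $S=K+\tau(Ne-Z)$ and $L=Ne+Z$. By \eqref{eq:balance},
\begin{equation}\label{eq:LS}
 LS=N^2\Psi(\alpha)+NeK+ZK-\tau Z^2.
\end{equation}

\subsection{Two realizations on Fock space}
Let $\mathfrak h_1=\ell^2(\N)$, let $\mathfrak h_0$ be the even subspace of $\ell^2(\Z)$, and let $\mathfrak k_\sigma=\mathfrak h_\sigma\ominus\mathbb C\delta_\sigma$. The reflection
\[
 R_\sigma=2\frac{|\phi_\sigma+\delta_\sigma\rangle\langle\phi_\sigma+\delta_\sigma|}{\|\phi_\sigma+\delta_\sigma\|^2}-I
\]
exchanges $\phi_\sigma=\phi_\sigma(\tau)$ and $\delta_\sigma$. Let $\mathsf k_\sigma$ and $\mathsf z_\sigma$ be the compressions to $\mathfrak k_\sigma$ of
\[
 R_\sigma(X^2+\tau L_\sigma-p_\sigma(\tau))R_\sigma\quad\text{and}\quad R_\sigma(L_\sigma-p_\sigma'(\tau))R_\sigma.
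\]
Put $\zeta_\sigma=R_\sigma(L_\sigma-p_\sigma'(\tau))\phi_\sigma\in\mathfrak k_\sigma$. Simplicity of $p_\sigma$ gives $\mathsf k_\sigma\ge c$. Because $\phi_\sigma$ is analytic in $D(X^2)$, the operator $\mathsf k_\sigma-X^2$ is bounded. This operator, $\mathsf z_\sigma$, $\zeta_\sigma$, $\tau$ and $e^{-1}$ all extend holomorphically in $\alpha$ to a neighborhood of $[0,1]$.

Let $\F$ be the bosonic Fock space over $\mathfrak k_0\oplus\mathfrak k_1$, with number operators $\Nn_0,\Nn_1$ and $\Nn=\Nn_0+\Nn_1$. The annihilation operator $a(\zeta)$ is extended linearly from real to complex $\zeta$. Write $\mathsf k=\mathsf k_0\oplus\mathsf k_1$, $\mathsf z=\mathsf z_0\oplus\mathsf z_1$ and $\K=d\Gamma(\mathsf k)$. Let $\Dd$ be the domain of $d\Gamma(X^2)$ with its graph norm. The operators $\K$ and $d\Gamma(X^2)$ commute with $\Nn$, dominate $c\Nn$, and differ by an $\Nn$-bounded operator. So they have equivalent graph norms and equivalent form norms, uniformly for $\alpha\in[0,1]$. Both have compact resolvent.

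Given a symmetric function, apply $R_\sigma$ in each coordinate and pass to occupation numbers. Then delete the occupation numbers of $\delta_0$ and $\delta_1$, which equal $N\rho_\sigma-\Nn_\sigma$. This is the excitation map $U$ of \cite{LNSS}, applied to each species. It is an isometry onto the subspace $\{\Nn_0\le N\rho_0,\ \Nn_1\le N\rho_1\}$. In a one-body operator it replaces the creation and annihilation operators of $\delta_\sigma$ by $(N\rho_\sigma-\Nn_\sigma)^{1/2}$. With $\eps=N^{-1/2}$, we therefore have $KU^*=U^*\K$ and $\eps ZU^*=U^*\widetilde Y$, where
\[
 \widetilde Y=\sum_\sigma\Bigl[a^*(\zeta_\sigma)(\rho_\sigma-\eps^2\Nn_\sigma)_+^{1/2}+(\rho_\sigma-\eps^2\Nn_\sigma)_+^{1/2}a(\zeta_\sigma)\Bigr]+\eps\,d\Gamma(\mathsf z).
\]
Equation \eqref{eq:LS} becomes
\begin{equation}\label{eq:HP}
 (LS-N^2\Psi(\alpha))U^*=Ne\,U^*\widetilde T,\qquad
 \widetilde T=\K+\frac\eps e\widetilde Y\K-\frac\tau e\widetilde Y^2.
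\end{equation}

The square roots cannot be expanded uniformly near $\alpha=0$ or $\alpha=1$. To remove them, choose $s=(s_0,s_1)$ with $s_\sigma>0$, and put
\begin{gather*}
 Y=\sum_\sigma\Bigl[s_\sigma a^*(\zeta_\sigma)+s_\sigma^{-1}(\rho_\sigma-\eps^2\Nn_\sigma)a(\zeta_\sigma)\Bigr]+\eps\,d\Gamma(\mathsf z),\\
 T(\alpha,s,\eps)=\K+\frac\eps eY\K-\frac\tau eY^2.
\end{gather*}
These operators are polynomial in $\eps$ and holomorphic in $\alpha$. For $\alpha=k/N$, let $\Lambda$ multiply the sector $\Nn_0=n_0$, $\Nn_1=n_1$ by
\[
 \prod_\sigma\prod_{j=0}^{n_\sigma-1}s_\sigma^{-1}(\rho_\sigma-j/N)_+^{1/2}.
\]
This vanishes if $n_\sigma>N\rho_\sigma$ for some $\sigma$. Also $0\le\Lambda\le1$ if $s_\sigma^2\ge\rho_\sigma$ for both $\sigma$. Comparing the factors of adjacent sectors gives $\widetilde Y\Lambda=\Lambda Y$ when $\eps=N^{-1/2}$. Hence, on $\Dd$,
\begin{equation}\label{eq:DM}
 (LS-N^2\Psi(\alpha))U^*\Lambda=Ne\,U^*\Lambda\,T(\alpha,s,N^{-1/2}).
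\end{equation}

\subsection{The limiting operator}
For $0\le\alpha\le1$, put $\zeta=\sqrt{\rho_0}\,\zeta_0\oplus\sqrt{\rho_1}\,\zeta_1$ and
\[
 \Phi=a^*(\zeta)+a(\zeta),\qquad\Hh_\alpha=\K-\frac\tau e\Phi^2.
\]
This is a continuous family of bounded operators from $\Dd$ to $\F$. Note that $\ip\zeta{\mathsf k(\mathsf k^2+y^2)^{-1}\zeta}=\Sigma_\alpha(y)$.

\begin{lemma}\label{lem:bog}
The operator $\Hh_\alpha$ is self-adjoint on $\Dd$, uniformly bounded below, and has compact resolvent. Its lowest eigenvalue is simple and equals
\[
 E(\alpha)=\frac1{2\pi}\int_0^\infty\log\Bigl(1-\frac{4\tau}e\Sigma_\alpha(y)\Bigr)dy.
\]
\end{lemma}
\begin{proof}
\emph{The domain.}
By \eqref{eq:balance} and continuity, $\theta=4\tau\Sigma_\alpha(0)/e\le1-c$. We have
\[
 \Phi^2\le4a^*(\zeta)a(\zeta)+2\|\zeta\|^2\le4\Sigma_\alpha(0)\K+C.
\]
So $B_t=\K-t(\tau/e)\Phi^2\ge c\K-C$ for $0\le t\le1$. Put $Q=(\Nn+1)^{1/2}$. The commutator $[Q,[Q,\Phi^2]]$ is bounded, since $\Phi^2$ has size $O(n)$ on the $n$-particle sector and changes $n$ by at most two. For finite-particle $\psi\in\Dd$ it follows that
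\[
 \Rea\ip{Q^2\psi}{B_t\psi}\ge\ip{Q\psi}{B_tQ\psi}-C\|\psi\|^2\ge c\|Q^2\psi\|^2-C\|Q\psi\|^2.
\]
Thus $\|\Nn\psi\|$, and hence $\|\psi\|_\Dd$, is at most $C(\|B_t\psi\|+\|\psi\|)$, uniformly in $t$. Finitely many applications of the Kato--Rellich theorem lead from $B_0$ to $B_1=\Hh_\alpha$. The resolvent is compact because $\Dd$ embeds compactly in $\F$.

\emph{The ground state.}
Replace $\zeta$ by its projection $\zeta'$ onto finitely many eigenvectors of $\mathsf k$. These modes form a system of harmonic oscillators with squared frequency matrix
\[
 \mathsf w^2=\mathsf k^2-\frac{4\tau}e|\mathsf k^{1/2}\zeta'\rangle\langle\mathsf k^{1/2}\zeta'|\ge(1-\theta)\mathsf k^2,
\]
and the remaining modes are free. The ground state is simple, with a gap independent of the projection. Its energy is
\[
 \tfrac12\operatorname{tr}(\mathsf w-\mathsf k)=\frac1{2\pi}\int_0^\infty\log\frac{\det(\mathsf w^2+y^2)}{\det(\mathsf k^2+y^2)}\,dy.
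\]
The quotient equals $1-(4\tau/e)\ip{\zeta'}{\mathsf k(\mathsf k^2+y^2)^{-1}\zeta'}$. As $\zeta'\to\zeta$, the operators converge in the norm-resolvent sense and the integrals converge monotonically.
\end{proof}

\section{Proof of the uniform expansion}\label{sec:proof}

We work near a fixed proportion $\beta\in[0,1]$ and then cover the interval. Constants may depend on $\beta$ until the covering is made. Let $E=E(\beta)$, and let $\Xi$ be a normalized ground state of $\Hh_\beta$.

The punctured lattice is treated at the same time, with a different reference eigenvalue. In that case take $\beta=0$. Then $\tau=0$ and $\Hh_0=\K$ has spectrum $\{0,1,2,\ldots\}$. We take its simple eigenvalue $E=1$, whose eigenvector $\Xi$ is the one-particle state $(\delta_1+\delta_{-1})/\sqrt2\in\mathfrak k_0$.

\subsection{Truncated eigenvalues}
Let $2\gamma$ be the distance from $E$ to the rest of $\spec\Hh_\beta$. By analytic perturbation theory \cite[Chapter~VII]{Kato}, there is $\kappa_0>0$ with the following property. If $\|T-\Hh_\beta\|_{\Dd\to\F}<\kappa_0$, then the spectrum of $T$ in $|z-E|\le\gamma$ consists of one algebraically simple eigenvalue, holomorphic in $T$. Its Riesz projection $\Pi$ satisfies
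\begin{equation}\label{eq:riesz}
 \bigl\|\Pi-|\Xi\rangle\langle\Xi|\bigr\|_{\F\to\Dd}\le\tfrac1{16}.
\end{equation}
For small $\eta>0$, put
\[
 s_\sigma=\sqrt{\rho_\sigma(\beta)}+\eta,\qquad s'=(1+\eta)s,\qquad
 \Delta=\{\alpha\in\mathbb C:|\alpha-\beta|<\eta^2\}.
\]
On $\Delta$ we have $|\rho_\sigma|\le s_\sigma^2$. Each of $s_\sigma$, $s'_\sigma$, $\rho_\sigma/s_\sigma$ and $\rho_\sigma/s_\sigma'$ equals $\sqrt{\rho_\sigma(\beta)}+O(\eta)$. We fix $\eta$ so small that the following conditions hold.
\begin{enumerate}
\item[(a)] For $\alpha\in\Delta$, both $T(\alpha,s,0)$ and $T(\alpha,s',0)$ are within $\kappa_0/2$ of $\Hh_\beta$.
\item[(b)] $\|(1+\eta)^{-\Nn}\Xi-\Xi\|\le1/16$, and $\|\Lambda\Xi-\Xi\|\le1/8$ for large $N$ and $k/N\in\Delta$.
\item[(c)] For $\alpha\in\overline\Delta\cap[0,1]$, the second eigenvalue of $\Hh_\alpha$ exceeds $E+\gamma$, and its normalized ground state satisfies $|\ip{\Xi_\alpha}\Xi|\ge3/4$. This is omitted in the punctured case.
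\end{enumerate}
Condition (c) follows from continuity of $\Hh_\alpha$. For (b), note that $\Xi$ has no particles of species $\sigma$ if $\rho_\sigma(\beta)=0$. On every other sector, $\Lambda\to1$ as $\eta\to0$ and $N\to\infty$.

Put $W=T(\alpha,s,\eps)-T(\alpha,s,0)$. The coefficient of $\eps^j$ in $Y$ is bounded relative to $(\Nn+1)^{(j+1)/2}$, so
\begin{equation}\label{eq:W}
 \|W\psi\|\le C\sum_{j=1}^4|\eps|^j\|(\Nn+1)^{j/2}\psi\|_\Dd.
\end{equation}
Hence there is $b\in(0,1)$ such that
\[
 T_M=T(\alpha,s,0)+W\mathbf1_{\{\Nn\le M\}}\qquad(M\ge1,\ \alpha\in\Delta,\ |\eps|^2<b/M)
\]
is within $\kappa_0$ of $\Hh_\beta$. The same holds for the operator $T_M'$ defined with $s'$. Let $E_M$ and $\Pi_M$ be the eigenvalue and projection of $T_M$, and put $\psi_M=\Pi_M\Xi$. Conjugation by $(-1)^\Nn$ changes $\eps$ to $-\eps$. Thus $E_M=E_M(\alpha,h)$ is holomorphic in $\alpha$ and $h=\eps^2$. It is real for real $\alpha$ and $\eps$, because $T_M$ is then a real operator.

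\begin{lemma}\label{lem:trunc}
On their domains of definition,
\[
 \|(T(\alpha,s,\eps)-E_M)\psi_M\|\le Ce^{-cM},\qquad|E_{M+1}-E_M|\le Ce^{-cM}.
\]
\end{lemma}
\begin{proof}
We have $T_M(1+\eta)^{-\Nn}=(1+\eta)^{-\Nn}T_M'$. If $\psi_M'$ is the corresponding eigenvector of $T_M'$, then $(1+\eta)^{-\Nn}\psi_M'$ is an eigenvector of $T_M$ with eigenvalue in the same disc. By \eqref{eq:riesz} and (b), it lies within $1/8$ of $\Xi$. So it is a multiple of $\psi_M$, by a factor of modulus at least $1/2$. Hence $\|(1+\eta)^\Nn\psi_M\|_\Dd\le C$.

By \eqref{eq:W}, the vectors
\[
 (T-E_M)\psi_M=W\mathbf1_{\{\Nn>M\}}\psi_M,\qquad
 (T_{M+1}-E_M)\psi_M=W\mathbf1_{\{\Nn=M+1\}}\psi_M
\]
are therefore $O(e^{-cM})$. Applying $\Pi_{M+1}$ to the second gives $(E_{M+1}-E_M)\Pi_{M+1}\psi_M$. Finally, \eqref{eq:riesz} gives $\|\Pi_{M+1}\|\le2$ and $\|\Pi_{M+1}\psi_M\|\ge1/2$.
\end{proof}

\subsection{Comparison with the Hardy constant}
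Put
\[
 \lambda_{N,k}=\frac{C_{N,k}-N^2\Psi(k/N)}{Ne_{k/N}},\qquad M_N=\lfloor bN/2\rfloor,
\]
and let $u$ be the function in Proposition~\ref{prop:ground}.

\begin{proposition}\label{prop:compare}
For large $N$ and $k\ge1$ with $k/N\in\Delta$, or for $k=0$ in the punctured case,
\begin{equation}\label{eq:compare}
 |\lambda_{N,k}-E_{M_N}(k/N,1/N)|\le Ce^{-cN}.
\end{equation}
If $k\ge1$, $N\to\infty$ and $k/N\to\alpha\in\Delta$, then $\lambda_{N,k}\to E(\alpha)$ and $|\ip{Uu}{\Xi_\alpha}|\to1$.
\end{proposition}
\begin{proof}
\emph{Step 1: an approximate eigenfunction.}
Take $M=M_N$ and $\eps=N^{-1/2}$. Put $w=U^*\Lambda\psi_M$ and $\widehat C=N^2\Psi(k/N)+NeE_M$. By \eqref{eq:DM}, Lemma~\ref{lem:trunc} and (b),
\begin{equation}\label{eq:quasi}
 \|LSw-\widehat Cw\|\le Ce^{-cN},\qquad\|Uw-\Xi\|\le\tfrac14.
\end{equation}
Also $\|Sw\|\le CN$, since $S=K-\tau L+2S_*$ and $\|Kw\|\le C$.

The function $Sw$ belongs to $\ell^2(\Omega_{N,k})$, and $\D[Sw]=\ip w{Sw}\ge1/2$. For $k\ge1$ this follows from $S\ge1$ and $\|w\|\ge3/4$. For $k=0$ we also use that $w(0)$ is the vacuum component of $Uw$, so that $|w(0)|\le1/4$. Since $\E[Sw]=\ip{Sw}{LSw}$, (F1) gives $C_{N,k}\le\widehat C+Ce^{-cN}$. Together with Proposition~\ref{prop:rem}, this yields
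\begin{equation}\label{eq:window}
 -C\le\lambda_{N,k}\le E+\gamma+o(1).
\end{equation}

\emph{Step 2: the limit of the ground state.}
For every $v\in D(S)$, the equation for $u$ gives
\begin{equation}\label{eq:left}
 \ip u{LSv}=C_{N,k}\ip uv.
\end{equation}
This includes $k=0$, since then $u$ and $Sv$ both vanish at the origin.

Consider any sequence of pairs as in the statement with $N\to\infty$. By Proposition~\ref{prop:ground}, $Uu$ is bounded in the form domain of $d\Gamma(X^2)$. Along a subsequence, therefore, $k/N\to\alpha$, $\lambda_{N,k}\to\lambda\le E+\gamma$, and $Uu$ converges in norm to a unit vector $u_\infty$. For a finite-particle $\psi\in\Dd$, equations \eqref{eq:HP} and \eqref{eq:left} give $\ip{Uu}{(\widetilde T-\lambda_{N,k})\psi}=0$. Moreover $\widetilde T\psi\to\Hh_\alpha\psi$. Such vectors form a core, so $\Hh_\alpha u_\infty=\lambda u_\infty$.

If $k\ge1$, condition (c) shows that $\lambda=E(\alpha)$ and that $u_\infty$ is a multiple of $\Xi_\alpha$. This proves the last assertion of the proposition. If $k=0$, then $u_\infty$ is orthogonal to the vacuum and $\lambda\le3/2$, so $u_\infty$ is a multiple of $\Xi$. In both cases $|\ip{u_\infty}\Xi|\ge3/4$.

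\emph{Step 3: conclusion.}
Step~2 and \eqref{eq:quasi} show that $|\ip uw|\ge1/4$ for all large $N$, uniformly in $k$. By \eqref{eq:left},
\[
 (C_{N,k}-\widehat C)\ip uw=\ip u{LSw-\widehat Cw},
\]
and \eqref{eq:compare} follows.
\end{proof}

\subsection{Summation of the truncations}
The remaining argument is of a standard type in Gevrey asymptotics.

\begin{proof}[Proof of Theorem~\ref{thm:main} and of \eqref{eq:psione}]
\emph{Step 1: a local expansion.}
Put $d_1=E_1$ and $d_M=E_M-E_{M-1}$ for $M\ge2$. By Lemma~\ref{lem:trunc}, $|d_M|\le Ce^{-cM}$ for $|h|<b/M$. The Taylor coefficients of $d_M$ in $h$ thus satisfy $|d_{M,j}(\alpha)|\le Ce^{-cM}(M/b)^j$. Since $\sum_MM^je^{-cM}\le C^{j+1}j!$, the functions
\[
 \lambda_j(\alpha)=\sum_{M\ge1}d_{M,j}(\alpha)
\]
are holomorphic on $\Delta$, with $|\lambda_j|\le C^{j+1}j!$.

Take $h=1/N$ and $m\ge0$. For $M\le M_N$ we have $Mh/b\le1/2$, and so
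\[
 \Bigl|d_M-\sum_{j<m}d_{M,j}h^j\Bigr|\le2Ce^{-cM}(Mh/b)^m.
\]
For $M>M_N$ we have $Mh/b>1/2$, and so
\[
 \sum_{j<m}|d_{M,j}|h^j\le2Ce^{-cM}(2Mh/b)^m.
\]
Sum over $M$ and use \eqref{eq:compare} with $e^{-cN}\le m!(cN)^{-m}$. For $N\ge N_0$, where $N_0$ does not depend on $m$, we get
\begin{equation}\label{eq:local}
 \Bigl|\lambda_{N,k}-\sum_{j<m}\lambda_j(k/N)N^{-j}\Bigr|\le C^{m+1}m!\,N^{-m}.
\end{equation}
In the punctured case $C_{N,0}=2N\lambda_{N,0}$ and $E_M(0,0)=1$. This gives \eqref{eq:mainzero} for $N\ge N_0$, with $\gamma_j=2\lambda_j(0)$.

\emph{Step 2: the global coefficients.}
Now let $k\ge1$. Cover $[0,1]$ by finitely many discs $\Delta$, one of them centered at zero. By \eqref{eq:local}, the functions $\lambda_j$ of two discs agree at the rational points of $(0,1]$ in their intersection, and hence on all of it. Define $\Psi_0=\Psi$ and $\Psi_{j+1}=e_\alpha\lambda_j$ on the union. Proposition~\ref{prop:compare} gives $\lambda_0(\alpha)=E(\alpha)$ on $[0,1]$, so Lemma~\ref{lem:bog} proves \eqref{eq:psione}. Its integrand is negative for $\alpha>0$.

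At $\alpha=\beta=0$ we have $\tau=0$, so every $T_M$ annihilates the vacuum. Thus $E_M(0,h)=0$, and $\Psi_j(0)=0$ for all $j$.

\emph{Step 3: the factor $k$.}
Cauchy's estimate now gives $|\Psi_m(\alpha)|\le C^{m+1}m!\,\alpha$ on $[0,1]$. By \eqref{eq:local}, the left side of \eqref{eq:main} is at most
\[
 N^{2-m}|\Psi_m(k/N)|+C^{m+1}m!\,N^{1-m}\le2C^{m+1}m!\,kN^{1-m}.
\]
Enlarging $A$ covers the finitely many $N<N_0$ in both \eqref{eq:main} and \eqref{eq:mainzero}.
\end{proof}

\section{The endpoint of vanishing proportion}\label{sec:zero}

Let $\psi_{j,i}$ be the coefficient of $\alpha^i$ in the Taylor series of $\Psi_j$ at zero. Expanding each term of \eqref{eq:main} gives, uniformly for $1\le k\le N$,
\begin{equation}\label{eq:polyexp}
 C_{N,k}=\sum_{n=0}^{m-1}P_n(k)N^{1-n}+O_m(k^{m+1}N^{1-m}),\qquad
 P_n(k)=\sum_{i=1}^{n+1}\psi_{n+1-i,i}\,k^i.
\end{equation}
The linear coefficient of $P_n$ is $\Psi_n'(0)$. We compute it from a sum over lattice paths.

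\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: an expansion in excursions.}
Fix $k\ge1$. Let $x_*=(1,\ldots,1,0,\ldots,0)$ have $k$ unit coordinates, and put $\nu=S-k$. Then $\nu\ge1$ away from $x_*$. Write $C_{N,k}=2Nk(1-d)$, so that $0\le d=O(1/N)$. The equation for $u$ is
\[
 2N\frac{\nu(x)+kd}{\nu(x)+k}u(x)=\sum_{y\sim x}u(y).
\]
By Proposition~\ref{prop:compare}, $Uu$ tends to the vacuum. The overlap of the product ground state with $\delta_{x_*}$ is $(1-O(\tau_{k/N}^2))^N\to1$. Hence $u(x_*)\to1$.

An excursion is a walk in $\Omega_{N,k}$ from $x_*$ that ends at its first return to $x_*$. Iterating the equation $n$ times gives
\begin{equation}\label{eq:exc}
 d=\sum_{|\pi|\le n}(2N)^{-|\pi|}\prod_{x}\frac{\nu(x)+k}{\nu(x)+kd}+O_{k,n}(N^{-n/2}).
\end{equation}
The sum is over excursions $\pi$, and the product is over their intermediate vertices. To justify the error, note that each factor is at most $k+1$. By Cauchy--Schwarz, the walks of length $n$ that have not returned contribute $O_{k,n}(N^{-n}w_{2n}(N)^{1/2})=O_{k,n}(N^{-n/2})$.

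Classify the excursions of length $l$ with prescribed values of $\nu$ by the coordinates they move. Their number is a linear combination of $\binom ki\binom{N-k}j$ with $i+j\le l/2$, whose coefficients do not depend on $N$ or $k$. At $k=0$ this polynomial counts the corresponding excursions from the origin of $\Z^N$. Each factor in \eqref{eq:exc} expands as $(1+k/\nu)\sum_{i\ge0}(-kd/\nu)^i$, which equals one at $k=0$.

It follows that \eqref{eq:exc} determines recursively an expansion $d\sim\sum_{j\ge1}Q_j(k)h^j$ with polynomials $Q_j$. The series $\sum_jQ_j(0)h^j$ is the sum of $(2N)^{-|\pi|}$ over excursions in $\Z^N$. This equals $1-1/\mathcal G$, because a closed walk is a sequence of excursions. Comparison with \eqref{eq:polyexp} gives $P_j(k)=-2kQ_j(k)$ for all $j,k\ge1$. Since $\Psi_0'(0)=2$, the identity in \eqref{eq:green} follows.

\emph{Step 2: the growth of $\mathcal G$.}
Write $\mathcal G=\sum g_jh^j$, and let $I_0$ be the modified Bessel function. Then $\sum_nw_n(N)(t/2)^n/n!=I_0(t)^N$. Expanding $I_0^N=\exp(N\log I_0)$ gives
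\[
 \frac{g_j}{j!}=\sum_{i\ge0}\binom{i+j}i[t^{i+j}](\log I_0(t))^i
 =\operatorname*{Res}_{t=0}\,(t-\log I_0(t))^{-j-1}=[z^j]\,t'(z),
\]
where $t(z)$ is the local inverse of $z=t-\log I_0(t)$. If $t(z)$ were entire, the identity $I_0(t(z))=e^{t(z)-z}$ would force it to omit the infinitely many zeros of $I_0$. This contradicts Picard's theorem. Hence $\limsup(|g_j|/j!)^{1/j}>0$.

\emph{Step 3: the reciprocal series.}
Write $1/\mathcal G=1+\sum_{j\ge1}c_jh^j$, and suppose that $(|c_j|/j!)^{1/j}\to0$. Fix $\delta>0$, and put $\hat c_j=|c_j|/(\delta^jj!)$ and $\hat g_j=|g_j|/(\delta^jj!)$. The recursion $g_j=-\sum_{i=1}^jc_ig_{j-i}$ gives
\[
 \hat g_j\le\Bigl(\hat c_j+\sup_i\hat c_i\sum_{i=1}^{j-1}\binom ji^{-1}\Bigr)\max_{i<j}\hat g_i.
\]
The bracket tends to zero, so $\hat g_j$ is bounded. As $\delta$ is arbitrary, this contradicts Step~2 and completes the proof of \eqref{eq:green}.

\emph{Step 4: consequences.}
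If \eqref{eq:main} holds with $B_m$, let $N\to\infty$ with $k/N=\alpha$ fixed. This gives $|\Psi_m(\alpha)|\le B_m\alpha$ for rational $\alpha\in(0,1]$, and hence $B_m\ge|\Psi_m'(0)|$.

Suppose finally that the radius of convergence is positive on a set of positive measure. Then $|\Psi_j|\le C^{j+1}$ for all $j$ on some compact subset of $(0,1]$ of positive length. Such a set has positive harmonic measure. The two-constants theorem \cite{Ransford} and the bound $|\Psi_j|\le A^{j+1}j!$ give $|\Psi_j|\le C^{j+1}j!^{1-\theta}$ on a disc about zero, for some $\theta>0$. By Cauchy's estimate this contradicts \eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Expanding the logarithm in \eqref{eq:psione} gives
\[
 \Psi_1(\alpha)=-\tau_\alpha\|\zeta\|^2-\frac{4\tau_\alpha^2}{\pi e_\alpha}\int_0^\infty\Sigma_\alpha(y)^2\,dy+O(\alpha^3).
\]
At $\alpha=0$ we have $e_0=2$ and $\Sigma_0(y)=2/(1+y^2)$. The variance $\|\zeta_\sigma\|^2$ of $L_\sigma$ in $\phi_\sigma$ is even in $\tau$, as one sees by alternating the signs of $\phi_\sigma$. Hence $\|\zeta\|^2=2\rho_0+\rho_1+O(\alpha^2)$. By (F3) and analyticity,
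\[
 \Psi_1(\alpha)=-\alpha-\tfrac32\alpha^2+O(\alpha^3).
\]
Also $2/\mathcal G=2-h-h^2+\cdots$, so $\Psi_2'(0)=-1$. Inserting these values and (F3) in \eqref{eq:polyexp} with $m=3$ proves \eqref{eq:smallk}.

The upper bound $Ck$ in \eqref{eq:rate} is \eqref{eq:main} with $m=1$. Since $\Psi_1<0$ on $(0,1]$ and $\Psi_1'(0)=-1$, we have $-\Psi_1(\alpha)\ge c\alpha$. The case $m=2$ then gives the lower bound $ck$ for large $N$. For the finitely many remaining pairs it suffices to show that $C_{N,k}<N^2\Psi(k/N)$. The product ground state of $K$ has energy $Ne_\alpha$ and second moment $N\tau_\alpha e_\alpha$, and it is not supported on a sphere. Strict Jensen's inequality and (F1) give the claim. The relative bounds follow from $c\alpha\le\Psi(\alpha)\le2\alpha$.
\end{proof}

\appendix
\section{Two polynomial inequalities}

All decimal coefficients below, as in Section~\ref{sec:min}, are exact.

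\begin{lemma}\label{lem:poly}
For $1/6\le r\le0.55$,
\begin{align*}
 r(6+0.8r^2+23.36r^4+9.6r^6)&<1.2(1+2r^2)^3,\\
 1-r-1.6r^2&<10r\Bigl(1+r-\frac{2r(2+0.8r^2)}{1+2r^2}\Bigr).
\end{align*}
\end{lemma}
\begin{proof}
In the first inequality, the right side minus the left side is
\[
 1.2(1-2r)(1-3r)+r^3Q(r)+9.6r^6(1-r),\qquad Q(r)=-0.8+14.4r-23.36r^2.
\]
The function $Q$ is concave, with $Q(1/6)>0.9$ and $Q(0.55)=0.0536$, so it is positive on the interval. The first term is negative only on $(1/3,1/2)$, where it is at least $-0.05$. There $r^3Q(r)$ is log-concave. Its value exceeds $0.052$ at $1/3$ and equals $0.07$ at $1/2$. The sum is therefore positive.

In the second inequality, the difference multiplied by $1+2r^2$ is
\[
 P(r)=-1+11r-30.4r^2+22r^3+7.2r^4=(1-2r)^2(1.8r^2+7.3r-0.75)+0.7r-0.25.
\]
The last expression is positive for $r\ge5/14$. On $[1/6,5/14]$ we have $P''=-60.8+132r+86.4r^2<0$, and $P(1/6)=13/135>0$. By concavity, $P>0$ there as well.
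\end{proof}

\end{document}
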